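\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofend}{$\blacksquare$ \vspace{0.3cm}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bi}{\mathbf{i}}

\title{On Baxter Algebras and Oriented Trees:\\
Residues and the Reconstruction of Branched Fences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
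\maketitle

\section{Introduction}

Guo and Keigher described free Baxter algebras by mixable shuffles
in~\cite{GK1}. In~\cite{GK2} they compared leading terms along a filtration
to identify these algebras with Rota's algebras of sequences and partial
sums~\cite{Ro}. It follows that an identity among generic nested sums stays
true when summation is replaced by any other Baxter operator of the same
weight. We apply this principle to an isomorphism problem for trees.

The strict partition enumerator of a finite poset $X$ is
\[ K_X=\sum_{\kappa}\ \prod_{v\in X}x_{\kappa(v)}, \]
where $\kappa$ runs over the strictly increasing maps from $X$ to the positive
integers. Hasebe and Tsujie~\cite[Problem 6.1]{HT} asked whether $K_X$
distinguishes the posets whose Hasse diagrams are trees, that is, the oriented
trees. Aval, Djenabou and McNamara~\cite{ADM} conjectured that it does. This
would imply the same for the chromatic quasisymmetric function~\cite{SW,El},
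a question raised in~\cite{AS} as the directed counterpart of Stanley's tree
problem~\cite{St2}.

The enumerator is known to distinguish rooted trees~\cite{HT,Zh},
series-parallel posets~\cite{LW2}, posets of width two and posets of certain
Greene shapes~\cite{LW1}, and trees with at most $11$ vertices~\cite{ADM}.
Some labeled families are treated in~\cite{ADM,AAM}. These results do not
cover all oriented paths, which are also called fences. Narayanan and
Sawant~\cite{NS} distinguish oriented paths and certain oriented caterpillars
by a finer invariant, the quasisymmetric $B$-polynomial of~\cite{AB}. Hao and
Zhu~\cite{HZ} recently obtained partial results on paths and caterpillars for
a different invariant.

This paper has two aims. The first is a product formula for trees that have no
root. We replace summation by the operator that takes polar parts of a
rational function, let the poles tend to infinity at different speeds, and
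keep the leading term. The limit singles out a central vertex of the tree and
factors over the branches at that vertex.

The second aim is to settle the problem for all fences and, more generally,
for all oriented trees in which every vertex of degree at least three is a
source or a sink. We call these trees {\bf branched fences}. There is no
restriction on their height, their degrees or their underlying undirected
trees. We prove that a branched fence is determined by $K_X$ among all finite
posets, and that two different branched fences are still distinguished modulo
products (Theorem~\ref{thm:main}). As a consequence we find all pairs of
fundamental quasisymmetric functions that are proportional modulo products.
This is the quasisymmetric analogue of Sch\"utzenberger's problem on twin
words, which Michos~\cite{Mi} solved in characteristic zero. We do not prove
the conjecture of~\cite{ADM} for all oriented trees. The obstacle is described
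at the end of the paper.

Several tools have precedents. Reconstruction by unique factorization is the
method of~\cite{HT}. Menous, Novelli and Thibon~\cite{MNT} used polar parts to
construct Lie idempotents, which are dual to quasisymmetric functions modulo
products. Products of the kernels $1/(p'-p)$ over the edges of a Hasse diagram
occur in the work of Greene~\cite{Gr} and of Boussicault and
F\'eray~\cite{BF}.

Section~\ref{sec:trace} recalls the theorem of Guo and Keigher and derives
linear forms on quasisymmetric functions from it. In section~\ref{sec:rat} we
evaluate these forms in an algebra of rational functions and obtain the
product formula. In section~\ref{sec:rec} we show that its factors are
irreducible and recover the poset from them.

\section{The standard Baxter algebra and traces}
\label{sec:trace}

Algebras are commutative algebras over $\QQ$, with or without an identity, and
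$\NN_+$ is the set of positive integers. The algebra $\QSym$ of
quasisymmetric functions has the basis
\[ M_{\bi}=\sum_{n_1<\cdots<n_k}x_{n_1}^{i_1}\cdots x_{n_k}^{i_k},
\qquad \bi=(i_1,\ldots,i_k)\in\NN_+^k,\ k\geq 0. \]
Let $\QSym_+$ be the span of the $M_\bi$ with $k\geq1$. We write $F\equiv G$,
and say that $F$ and $G$ agree {\bf modulo products}, if
$F-G\in(\QSym_+)^2$. An oriented tree is identified with the poset in which an
arc $a\to b$ means that $b$ covers $a$.

\subsection{Baxter algebras}

\begin{defn}
\begin{enumerate}
\item A {\bf Baxter algebra} (of weight $1$) is an algebra $R$ with a linear
operator $P$ such that $P(f)P(g)=P(f*g)$, where
\[ f*g=fP(g)+gP(f)+fg. \]
We put $P^*=-P-\mathrm{id}$.
\item A {\bf trace} on $(R,P)$ is a linear map $\tau$ from $R$ to a vector
space such that $\tau(f*g)=0$ for all $f,g\in R$.
\end{enumerate}
\end{defn}

Suppose that $R=R_-\oplus R_+$ is a vector space direct sum of two
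subalgebras, with projections $\pi_\pm$. For $P=-\pi_-$ we have $P^*=-\pi_+$
and
\begin{equation}
 f*g=\pi_+(f)\pi_+(g)-\pi_-(f)\pi_-(g).
\label{eq:split}
\end{equation}
So $(R,P)$ is a Baxter algebra, and a linear map that vanishes on $R_-R_-$ and
on $R_+R_+$ is a trace.

The sequences with entries in $\QQ[x_1,x_2,\ldots]$ form a Baxter algebra
under termwise multiplication and the operator $P(f)_n=\sum_{i<n}f_i$. The
{\bf standard Baxter algebra} $\frakS$ is its Baxter subalgebra, without
identity, generated by $x=(x_1,x_2,\ldots)$.

\begin{theorem}
\label{thm:gk}
{\bf (Rota, Guo--Keigher)}~\cite{Ro,GK2}
The algebra $\frakS$ is the free Baxter algebra without identity on $x$. Its
isomorphism with the mixable shuffle algebra sends
$x^{i_k}P(x^{i_{k-1}}\cdots P(x^{i_1})\cdots)$ to
$x^{i_k}\otimes\cdots\otimes x^{i_1}$.
\end{theorem}

\subsection{Traces of trees}

For an oriented tree $T$ with vertex weights $w:T\to\NN_+$, put
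\[ K_{T,w}=\sum_\kappa\prod_{v\in T}x_{\kappa(v)}^{w(v)}, \]
with $\kappa$ strictly increasing. Fix a Baxter algebra $(R,P)$, an element
$y\in R$ and a root $r$ of $T$. Starting from the leaves, define $f_v\in R$ by
\begin{equation}
 f_v=y^{w(v)}\prod_{v'\to v}P(f_{v'})\prod_{v\to v'}P^*(f_{v'}),
\label{eq:fv}
\end{equation}
where $v'$ runs over the children of $v$. Also define a linear map
$\Lambda:\QSym_+\to R$ by
\[ \Lambda(M_\bi)=y^{i_k}P(y^{i_{k-1}}\cdots P(y^{i_1})\cdots). \]

\begin{prop}
\label{prop:transfer}
\begin{enumerate}
\item The map $P\Lambda$ is multiplicative.
\item If $\tau$ is a trace, then $\tau\Lambda$ vanishes on $(\QSym_+)^2$, and
$\tau\Lambda(K_{T,w})=\tau(f_r)$.
\end{enumerate}
\end{prop}

\proof
First take $R=\frakS$ and $y=x$, and let $W$ be the image of $\Lambda$. By
Theorem~\ref{thm:gk}, $W$ corresponds to the span of the tensors whose factors
are positive powers of $x$. The mixable shuffle product shows that $fg$ and
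$fP(g)$ lie in $W$ whenever $f$ and $g$ do. The map
$\sigma(f)=\sum_nf_n$ on $W$ is inverse to $\Lambda$. Splitting a double sum
according to the order of its indices gives $\sigma(f)\sigma(g)=\sigma(f*g)$.
Therefore
\begin{equation}
 \Lambda(FG)=\Lambda(F)*\Lambda(G).
\label{eq:star}
\end{equation}

All the $f_v$ lie in $W$. The series $\sigma(f_r)$ is the sum, over all maps
$\kappa:T\to\NN_+$, of $\prod_vx_{\kappa(v)}^{w(v)}$ times one factor for each
arc $a\to b$. With brackets denoting indicator functions, this factor is
$[\kappa(a)<\kappa(b)]$ if the arc points toward $r$. Otherwise it is
\[ -[\kappa(b)\leq\kappa(a)]=[\kappa(a)<\kappa(b)]-1. \]
Expand the product over the arcs. A term in which $-1$ is chosen at least once
is, up to sign, the enumerator of a disconnected forest, and so is a product.
Hence
\begin{equation}
 f_r=\Lambda(F)\quad\mbox{for some } F\equiv K_{T,w}.
\label{eq:fr}
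\end{equation}

For general $(R,P)$ and $y$, Theorem~\ref{thm:gk} gives a homomorphism of
Baxter algebras $\frakS\to R$ with $x\mapsto y$. It carries (\ref{eq:star})
and (\ref{eq:fr}) over to $R$. Both statements follow on applying $P$ and
$\tau$.
\proofend

\section{Baxter algebras of rational functions}
\label{sec:rat}

\subsection{Polar parts}

Fix integers $m\geq0$ and $s\geq2$. Put $p_j=s^{3^{m-j}}$ for $1\leq j\leq m$,
and
\[ Z_-=\{0\}\cup\{p_j\mid j\mbox{ odd}\},\qquad
   Z_+=\{1\}\cup\{p_j\mid j\mbox{ even}\},\qquad Z=Z_-\cup Z_+. \]
The point $p_j$ has {\bf level} $\lev p_j=j$. The points $0$ and $1$ are
called {\bf central} and have level $m+1$. When $s$ varies, we identify the
sets $Z$ by means of the names $0,1,p_1,\ldots,p_m$.

Let $C=\QQ[t_1,\ldots,t_m,\alpha,\beta]$, and put $t(p_j)=t_j$, $t(0)=\alpha$
and $t(1)=\beta$. Consider the rational functions of $z$
\[ u_0=\frac1z,\qquad u_p=\frac{p}{p-z}\quad(p\in Z,\ p\neq0),\qquad
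   q=\sum_{p\in Z}t(p)u_p. \]
Write $u_p=\rho_p/(z-p)$ for $p\in Z_-$ and $u_p=\rho_p/(p-z)$ for $p\in Z_+$.
Thus $\rho_0=\rho_1=1$ and $\rho_{p_j}=(-1)^jp_j$.

Let $\calA_\pm$ be the $C$-span of the positive powers of the $u_p$ with
$p\in Z_\pm$. By partial fractions, $\calA=\calA_-\oplus\calA_+$ is an algebra
and $\calA_\pm$ are subalgebras. We take
\[ P=-\pi_-,\qquad y=-q,\qquad \tau=-\sum_{p\in Z_-}\Res_{z=p}. \]
The map $\tau$ vanishes on $\calA_+$. It also vanishes on $\calA_-\calA_-$,
whose elements are $O(z^{-2})$ at infinity and have all their poles in $Z_-$.
So $\tau$ is a trace, and Proposition~\ref{prop:transfer} gives a linear map
\[ \lambda_s=\tau\Lambda:\QSym_+\to C \]
that vanishes on products.

\begin{lemma}
\label{lem:kernel}
For $p\in Z_-$ and $p'\in Z_+$ there is an algebra homomorphism
$D_{p,p'}:\QSym\to C$ with the following properties.
\begin{enumerate}
\item For $\bi=(i_1,\ldots,i_k)$, the functions
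\[ g=P\Big(y^{i_k}\cdots P\Big(\frac{y^{i_1}}{z-p}\Big)\cdots\Big),\qquad
 g^*=P^*\Big(y^{i_1}\cdots P^*\Big(\frac{y^{i_k}}{p'-z}\Big)\cdots\Big) \]
satisfy $g(p')=g^*(p)=D_{p,p'}(M_\bi)/(p'-p)$. For $k=0$ we read $g=1/(z-p)$
and $g^*=1/(p'-z)$.
\item $D_{p,p'}(M_{(1^k)})=G_k(p')$, where $G_0=1$ and
\begin{equation}
 G_{k+1}=\pi_-(qG_k)+\big(\pi_+(qG_k)\big)(p).
\label{eq:G}
\end{equation}
\end{enumerate}
\end{lemma}

\proof
Multiplication by $z-p$ is a bijection from $\calA$ to $C\oplus\calA$. On the
latter algebra define
\[ P_p(f)=(z-p)\,P\Big(\frac{f}{z-p}\Big). \]
Then $-P_p$ is the projection onto $(z-p)\calA_-=C\oplus\calA_-$ along
\[ (z-p)\calA_+=\{f\in C\oplus\calA_+\mid f(p)=0\}. \]
Both spaces are subalgebras, so $P_p$ is a Baxter operator by
(\ref{eq:split}). Apply part one of Proposition~\ref{prop:transfer} to $P_p$
and $y$. It shows that $M_\bi\mapsto(z-p)g$ is an algebra homomorphism from
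$\QSym$ to $C\oplus\calA_-$. Let $D_{p,p'}$ be its composite with evaluation
at $p'$. This gives the formula for $g(p')$. It also gives (\ref{eq:G}), since
$-P_p(f)=\pi_-(f)+(\pi_+f)(p)$ for $f\in\calA$.

It remains to show that $g(p')=g^*(p)$. For $f\in\calA_-$ and $h\in\calA_+$
put $\langle f,h\rangle=-\tau(fh)$. The residue theorem gives
\[ \Big\langle f,\frac1{p'-z}\Big\rangle=f(p'),\qquad
   \Big\langle\frac1{z-p},h\Big\rangle=h(p). \]
Moreover $\langle P(y^if),h\rangle=\tau(y^ifh)=\langle f,P^*(y^ih)\rangle$.
Using this $k$ times gives $g(p')=g^*(p)$.
\proofend

\subsection{Bundle trees}

To compare a branched fence with arbitrary posets we need a slightly larger
class.

\begin{defn}
Let $\Gamma$ be an oriented tree with at least two vertices, each of which is
a source or a sink. For every arc $e$ of $\Gamma$ let $I_e$ be a disjoint
union of chains, possibly empty. The {\bf bundle tree} with {\bf frame}
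$\Gamma$ and {\bf bundles} $I_e$ is the poset obtained from $\Gamma$ by
inserting, for each arc $e=(a\to b)$, the poset $I_e$ above $a$ and below $b$.
\end{defn}

The branched fences with at least two elements are exactly the bundle trees in
which every $I_e$ is empty or a single chain. A {\bf placement} is a map
$\varphi:\Gamma\to Z$ that sends sources to $Z_-$ and sinks to $Z_+$.

\begin{prop}
\label{prop:state}
If $X$ is a bundle tree, then
\begin{equation}
 \lambda_s(K_X)=\sum_\varphi\ \prod_{v\in\Gamma}t(\varphi v)\rho_{\varphi v}
 \prod_{e=(a\to b)}\frac{D_{\varphi a,\varphi b}(K_{I_e})}{\varphi b-\varphi a},
\label{eq:state}
\end{equation}
where $\varphi$ runs over all placements.
\end{prop}

\proof
We have
\[ K_X=\sum_\kappa\prod_{v\in\Gamma}x_{\kappa(v)}
 \prod_{e=(a\to b)}K_{I_e}(x_{\kappa(a)+1},\ldots,x_{\kappa(b)-1}), \]
where $\kappa$ is strictly increasing on $\Gamma$. This expression and the
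right side of (\ref{eq:state}) are both linear in each $K_{I_e}$. So we may
replace each $K_{I_e}$ by some $M_\bi$. Then $K_X$ becomes $K_{T,w}$, where $T$
is obtained from $\Gamma$ by subdividing $e$ with vertices of weights
$i_1,\ldots,i_k$, and the vertices of $\Gamma$ have weight $1$.

Root $T$ at a source $r$ and compute $\tau(f_r)$ from (\ref{eq:fv}). At a
source $v$ we have $f_v=yH$ with $H\in C\oplus\calA_+$. Since $H$ is regular on
$Z_-$ and $q$ has simple poles,
\[ P(f_v)=\sum_{p\in Z_-}\frac{t(p)\rho_pH(p)}{z-p},\qquad
   \tau(f_v)=\sum_{p\in Z_-}t(p)\rho_pH(p). \]
At a sink $v$ we have $f_v=yH$ with $H\in C\oplus\calA_-$, and
\[ P^*(f_v)=\sum_{p'\in Z_+}\frac{t(p')\rho_{p'}H(p')}{p'-z}. \]
So each vertex of $\Gamma$ contributes a sum over its possible places, and the
functions coming from its children are evaluated at the chosen place. Along a
subdivided arc, $1/(z-p)$ turns into the function $g$ of
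Lemma~\ref{lem:kernel}, and $1/(p'-z)$ turns into $g^*$. In either case the arc
contributes $D_{p,p'}(M_\bi)/(p'-p)$.
\proofend

\subsection{Leading terms}

We now let $s\to\infty$. Limits in $C$ are taken coefficientwise.

\begin{lemma}
\label{lem:limit}
Let $I_e$ be a bundle with $k$ elements, and let $p\in Z_-$ and $p'\in Z_+$.
The limit $d_e(p,p')=\lim_sD_{p,p'}(K_{I_e})$ exists and has the following
properties.
\begin{enumerate}
\item It is homogeneous of degree $k$, with nonnegative coefficients.
\item It contains the monomial $t(p)^k$ if $\lev p\leq\lev p'$, and the
monomial $t(p')^k$ if $\lev p'\leq\lev p$.
\item If $p'$ is not central, then $d_e(p,p')|_{\beta=0}$ does not involve
$\alpha$. If $p$ is not central, then $d_e(p,p')|_{\alpha=0}$ does not involve
$\beta$.
\end{enumerate}
\end{lemma}

\proof
Since $D_{p,p'}$ is multiplicative, we may assume that $I_e$ is a chain. Then
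$K_{I_e}=M_{(1^k)}$ and (\ref{eq:G}) applies. For distinct $\xi,\eta\in Z$ we
have
\[ u_\xi u_\eta=u_\eta(\xi)\,u_\xi+u_\xi(\eta)\,u_\eta,\qquad
 \lim_su_\eta(\xi)=\left\{\begin{array}{ll}1,&\lev\eta\leq\lev\xi,\\
 0,&\lev\eta>\lev\xi.\end{array}\right. \]

1. By (\ref{eq:G}), the coordinates of $G_k$ with respect to $1$ and the
powers of the $u_\xi$ are polynomials in the $t(\xi)$ and the numbers
$u_\eta(\xi)$. These polynomials have nonnegative coefficients independent of
$s$, and are homogeneous of degree $k$ in the $t(\xi)$. The same holds for
$G_k(p')$. So the limit exists and has the first property. It can be computed
by running (\ref{eq:G}) with each $u_\eta(\xi)$ replaced by its limit.

2. If all variables except $t(p)$ are set to zero, then $G_k=(t(p)u_p)^k$. If
all except $t(p')$ are set to zero, then $G_k=(t(p')u_{p'}(p))^k$. Evaluate at
$p'$ and take the limit.

3. In the limit, $u_0u_\xi=u_0$ and $u_1u_\xi=u_1$ for noncentral $\xi$. Put
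$\beta=0$, so that $u_1$ does not occur. Let $J$ be the span of the positive
powers of $u_0$. It lies in $\calA_-$, is stable under multiplication by $q$,
and contains $u_0G_i$ for every $i$. By induction, $G_k$ is independent of
$\alpha$ modulo $J$. In the limit, evaluation at a noncentral $p'$ kills $J$.

Now put $\alpha=0$ instead. Then $u_1G_i$ is a combination of positive powers
of $u_1$. It is killed by $\pi_-$ and, in the limit, by evaluation at a
noncentral $p$. So $G_k$ is independent of $\beta$.
\proofend

A {\bf branch} $B$ at a vertex $c$ of $\Gamma$ is a component of $\Gamma-c$
together with the arc joining it to $c$. Its {\bf root} $b$ is the neighbor of
$c$ in this component. Its {\bf subbranches} are the branches at $b$ that do
not contain $c$. We define the {\bf height} $h(B)$ recursively. It is the
least positive integer that exceeds the heights of all subbranches, and is odd
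if $b$ is a source and even if $b$ is a sink.

A placement is {\bf descending} from a vertex $r$ if, along each edge
traversed away from $r$, either the level strictly decreases or both ends are
central. By induction on $B$, if $B$ is placed descending from its root $b$
and $b$ is not central, then
\begin{equation}
 \lev(\varphi b)\geq h(B).
\label{eq:height}
\end{equation}
If $h(B)\leq m$, equality is attained by placing each vertex at the level given
by the height of the branch rooted there.

\begin{lemma}
\label{lem:center}
If $\Gamma$ has at least three vertices, then there is a vertex $c$ at which
the greatest height of a branch is attained at least twice.
\end{lemma}

\proof
Choose $c$ so that the greatest height $h$ of a branch at $c$ is as small as
possible. Suppose that only one branch at $c$, with root $b$, has height $h$.
All branches at $c$ have heights of the same parity, so the others have height
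at most $h-2$. If $h=1$, then $\Gamma$ has only two vertices. If $h\geq2$, then
the branch at $b$ containing $c$ has height at most $h-1$, and so do all other
branches at $b$. This contradicts the choice of $c$.
\proofend

For $v\in\Gamma$ put $\gamma_v=\alpha$ if $v$ is a source and $\gamma_v=\beta$
if $v$ is a sink. Let $B$ be a branch at $c$, with root $b$, and let $e_B$ be
the arc joining $b$ and $c$. Put $E_B=d_{e_B}(0,1)$ and
\[ R_B=\sum_\varphi\prod_{v\in B}t(\varphi v)
       \prod_{e=(v\to v')}d_e(\varphi v,\varphi v'). \]
Here $\varphi$ runs over the placements of $B\cup\{c\}$ that are descending
from $c$ and have $c$ as their only central vertex, and $e$ runs over the arcs
of $B$, including $e_B$. The {\bf branch polynomial} of $B$ is defined
recursively by
\begin{equation}
 F_B=R_B+\gamma_bE_B\prod_{A}F_A,
\label{eq:F}
\end{equation}
where $A$ runs over the subbranches of $B$. It is nonzero and has nonnegative
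coefficients. It is homogeneous, and its degree is the number of vertices of
$B$ plus the sizes of its bundles.

\begin{theorem}
\label{thm:product}
Let $X$ be a bundle tree, and let $c$ be a vertex of its frame with at least
two branches of height $\geq m$. Then
\[ \lim_{s\to\infty}\lambda_s(K_X)=\gamma_c\prod_BF_B, \]
where $B$ runs over the branches at $c$.
\end{theorem}

\proof
Fix a placement $\varphi$ and let $r$ be a vertex of greatest level. Put
$n_v=3^{m-j}$ if $\varphi v=p_j$, and $n_v=0$ if $v$ is central. By
Lemma~\ref{lem:limit}, the factors $D_{\varphi a,\varphi b}(K_{I_e})$ in
(\ref{eq:state}) converge. The remaining numerical factor
\begin{equation}
 \prod_v\rho_{\varphi v}\prod_{a\to b}(\varphi b-\varphi a)^{-1}
\label{eq:scalar}
\end{equation}
has order of magnitude $s^N$, where
\[ N=\sum_vn_v-\sum_{a\to b}\max(n_a,n_b)
    =n_r-\sum_{v\neq r}\max(0,\,n_{\bar v}-n_v) \]
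and $\bar v$ is the parent of $v$ with respect to $r$.

Suppose that $\varphi$ is not descending from $r$. Adjacent vertices have the
same level only if both are central, so some $v$ has a greater level than
$\bar v$. Then $n_{\bar v}>0$, and both $n_v$ and $n_r$ are at most
$n_{\bar v}/3$. Hence $N<0$ and the term tends to zero.

Suppose that $\varphi$ is descending from $r$. Some branch at $c$ of height
$\geq m$ does not contain $r$. If $c$ were not central, the root of this branch
would have level at most $m-1$, contrary to (\ref{eq:height}). So $c$ is
central. The central vertices form a subtree containing $r$, and therefore
$\varphi$ is also descending from $c$.

Thus only the placements that are descending from $c$, with $c$ central, can
contribute. For such a placement, pair each $v\neq c$ with the first arc
$a\to b$ on its path to $c$. Either $v$ is the end of lower level or both ends
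are central. In both cases $\rho_{\varphi v}/(\varphi b-\varphi a)\to1$. Since
$\rho_{\varphi c}=1$, the factor (\ref{eq:scalar}) tends to $1$.

The sum of the remaining weights is $\gamma_c$ times a product over the
branches at $c$. For a branch $B$, the placements whose root is not central
contribute $R_B$, and the others contribute the second term of (\ref{eq:F}).
\proofend

For example, let $X$ be the fence $a\leftarrow c\to v\to b$. Its frame has two
branches at $c$, both of height $2$. For $m=2$ the limit is
\[ \alpha\,(t_2+\beta)\,\big((t_2+\beta)^2+t_1t_2+t_1\beta+\alpha\beta\big). \]

\section{Reconstruction}
\label{sec:rec}

\subsection{Branch polynomials}

For $F\in C$ and $0\leq j\leq m$, let $F^{(j)}$ be the result of setting
$t_{j+1}=\cdots=t_m=0$ in $F$. We record three facts about a branch $B$. They
follow from (\ref{eq:height}), the sentence after it, and parts one and two of
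Lemma~\ref{lem:limit}.
\begin{itemize}
\item[(a)] If $h(B)>j$, then $R_B^{(j)}=0$.
\item[(b)] If $h(B)\leq j$, then $R_B^{(j)}$ contains a monomial that involves
neither $\alpha$ nor $\beta$.
\item[(c)] $E_B^{(j)}$ is homogeneous of degree $k=|I_{e_B}|$ and contains both
$\alpha^k$ and $\beta^k$. Hence each of its factors contains a pure power of
$\alpha$ and a pure power of $\beta$.
\end{itemize}
By (a), if $h=h(B)\leq m$, then
\begin{equation}
 F_B^{(h-1)}=\gamma_b\,E_B^{(h-1)}\prod_AF_A^{(h-1)},
\label{eq:drop}
\end{equation}
and every subbranch $A$ has height at most $h-1$.

\begin{prop}
\label{prop:branch}
Let $j\leq m$, and let $B$ and $B'$ be branches of height at most $j$, possibly
in different bundle trees.
\begin{enumerate}
\item $F_B^{(j)}$ is irreducible.
\item If $F_B^{(j)}$ and $F_{B'}^{(j)}$ are proportional, then there is an
isomorphism $B\to B'$ that preserves the roots, the orientations and the sizes
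of the bundles.
\end{enumerate}
\end{prop}

\proof
We prove each part by induction on $h=h(B)$. Assume that the root of $B$ is a
sink. For a source, interchange $\alpha$ and $\beta$ throughout.

1. Setting variables to zero in a homogeneous polynomial preserves the degrees
of its factors, provided that the result is not zero. So it suffices to take
$j=h$. Let $F_B^{(h)}=GH$, with $G$ and $H$ homogeneous. By (\ref{eq:drop}) we
may assume that $\beta$ divides $G^{(h-1)}$. Then
\[ H^{(h-1)}\quad\mbox{divides}\quad E_B^{(h-1)}\prod_AF_A^{(h-1)}. \]

We claim that every irreducible factor of this product has positive degree in
$\alpha$ after $\beta$ is set to zero. For the factors of $E_B^{(h-1)}$ this is
(c). Each $F_A^{(h-1)}$ is irreducible by induction, and the root of $A$ is a
source. By (b) and (c), the second term of (\ref{eq:F}) for $A$ contains a
monomial that is divisible by $\alpha$ and involves none of
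$\beta,t_h,\ldots,t_m$. All coefficients are nonnegative, so this monomial
occurs in $F_A^{(h-1)}$. This proves the claim.

Consequently, if $H$ is not constant, then $H|_{\beta=0}$ involves $\alpha$.
But $H|_{\beta=0}$ divides
\[ F_B^{(h)}|_{\beta=0}=R_B^{(h)}|_{\beta=0}. \]
This polynomial is nonzero by (b). In the placements that define $R_B$ no sink
is central, so by part three of Lemma~\ref{lem:limit} it does not involve
$\alpha$. Hence $H$ is constant.

2. By (a) and (b), $h(B)$ is the least $i$ such that $F_B^{(i)}$ contains a
monomial free of $\alpha$ and $\beta$. So $h(B')=h$, and by parity the root of
$B'$ is also a sink. By (\ref{eq:drop}), the polynomials
\[ E_B^{(h-1)}\prod_AF_A^{(h-1)}\qquad\mbox{and}\qquad
   E_{B'}^{(h-1)}\prod_{A'}F_{A'}^{(h-1)} \]
are proportional. The factors $F_A^{(h-1)}$ and $F_{A'}^{(h-1)}$ are
irreducible. They vanish when $\alpha$ and all the $t_i$ are set to zero,
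whereas by (c) no factor of $E_B^{(h-1)}$ or $E_{B'}^{(h-1)}$ does.

Unique factorization now shows that $E_B$ and $E_{B'}$ have the same degree,
so $|I_{e_B}|=|I_{e_{B'}}|$. It also matches the subbranches $A$ with the
subbranches $A'$ in such a way that $F_A^{(h-1)}$ and $F_{A'}^{(h-1)}$ are
proportional. The induction hypothesis finishes the proof.
\proofend

\begin{prop}
\label{prop:frame}
Let $X$ and $X'$ be bundle trees with frames $\Gamma$ and $\Gamma'$.
\begin{enumerate}
\item $K_X\not\equiv0$.
\item If $K_X\equiv\mu K_{X'}$ with $\mu\in\QQ$, then there is an isomorphism
$\Gamma\to\Gamma'$ of oriented trees that preserves the sizes of the bundles.
\end{enumerate}
\end{prop}

\proof
1. For $m=0$ there is only one placement, and (\ref{eq:state}) reads
\[ \lambda_s(K_X)=\prod_{v\in\Gamma}\gamma_v\prod_ed_e(0,1). \]
This is nonzero, while $\lambda_s$ vanishes on products.

2. By part one, $\mu\neq0$ and $|X|=|X'|$. In the formula just displayed, the
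last product is divisible by neither $\alpha$ nor $\beta$. So $\Gamma$ and
$\Gamma'$ have the same number of vertices. If this number is two, we are done.

Otherwise choose $c\in\Gamma$ and $c'\in\Gamma'$ by Lemma~\ref{lem:center}. Let
$h$ and $h'$ be the greatest heights of their branches. By symmetry assume
$h\leq h'$, and take $m=h$. Theorem~\ref{thm:product} applies to both posets
and gives
\[ \gamma_c\prod_BF_B=\mu\,\gamma_{c'}\prod_{B'}F_{B'}. \]
By (b), the left side contains a monomial of total degree one in $\alpha$ and
$\beta$. If $h'>m$, then by (a) every monomial on the right has total degree at
least three in these variables. So $h'=h$, and by parity
$\gamma_c=\gamma_{c'}$. Now all the branches have height at most $m$. The
statement follows from unique factorization and Proposition~\ref{prop:branch}.
\proofend

\subsection{Arbitrary posets}

For a finite poset $Y$, let $Y^\circ$ be the subposet of elements that are
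neither minimal nor maximal, and let $\cp(Y)$ be the number of pairs $v<v'$ in
$Y$. The next lemma collects facts from~\cite{MW,LW1}. We include the short
proof.

\begin{lemma}
\label{lem:known}
$K_Y$ determines $K_{Y\setminus\Min Y}$, $K_{Y\setminus\Max Y}$,
$K_{Y^\circ}$ and $\cp(Y)$.
\end{lemma}

\proof
The highest power of $x_1$ in $K_Y$ is $x_1^{|\Min Y|}$, and its coefficient is
$K_{Y\setminus\Min Y}(x_2,x_3,\ldots)$. Reversing every index $\bi$ replaces
$Y$ by its dual. This gives the first three claims.

The deconcatenation coproduct of $\QSym$ sends $K_Y$ to
$\sum_JK_J\otimes K_{Y\setminus J}$, where $J$ runs over the order ideals. By
reciprocity for order polynomials~\cite{St1}, the polynomial that counts
strictly increasing maps $Y\to\{1,\ldots,n\}$ has value $(-1)^{|Y|}$ at $n=-1$.
So there is a linear form $\zeta$ with $\zeta(K_Y)=1$ for all $Y$.

The coefficient of $M_{(i)}$ in $K_J$ is $1$ if $J$ is an antichain of size
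$i$, and is $0$ otherwise. Convolving these coefficients with $\zeta$, we
obtain a linear form $\eta$ with
\[ \eta(K_Y)=\sum_{J\subseteq\Min Y}(-1)^{|J|-1}|J|=[\,|\Min Y|=1\,]. \]
Then $\sum_J\zeta(K_J)\,|Y\setminus J|\,\eta(K_{Y\setminus J})$ is determined by
$K_Y$. It is the sum of the sizes of the principal filters, which is
$|Y|+\cp(Y)$.
\proofend

\begin{lemma}
\label{lem:recog}
If $X$ is a bundle tree and $Y$ is a finite poset with $K_Y=K_X$, then $Y$ is
a bundle tree. The total number of chains in the bundles is the same for $X$
and $Y$.
\end{lemma}

\proof
For a poset $U$, let $\ell(U)$ be the sum over $v\in U$ of the number of edges
in a longest chain ending at $v$. This is the sum of the sizes of the posets
obtained from $U$ by deleting the minimal elements once, twice, and so on. So
$K_U$ determines $\ell(U)$. We have $\cp(U)\geq\ell(U)$, with equality exactly
when all principal ideals of $U$ are chains. Hence $K_U$ detects this property.

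The poset $X\setminus\Max X$ has the property, so $Y\setminus\Max Y$ has it
too. Dually, all principal filters of $Y\setminus\Min Y$ are chains. Therefore
the elements of $Y$ comparable to a given $v\in Y^\circ$ form a chain. It
follows that $Y^\circ$ is a disjoint union of chains, each lying above exactly
one minimal element and below exactly one maximal element of $Y$.

By Proposition~\ref{prop:frame}, $K_Y$ is not a product, so $Y$ is connected.
The comparability graph of $\Min Y\cup\Max Y$ is then connected. It has
$|Y|-|Y^\circ|$ vertices, and its number of edges is
\[ \cp(Y)-\cp(Y\setminus\Min Y)-\cp(Y\setminus\Max Y)+\cp(Y^\circ). \]
By Lemma~\ref{lem:known} both numbers are the same as for $X$. So this graph
is a tree and $Y$ is a bundle tree. The number of chains in its bundles is
$|\Min Y^\circ|$, which equals $|\Min X^\circ|$.
\proofend

\subsection{Branched fences}

We can now state the main result.

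\begin{theorem}
\label{thm:main}
Let $X$ be an oriented tree in which every vertex of degree at least three is
a source or a sink.
\begin{enumerate}
\item If $Y$ is any finite poset with $K_Y=K_X$, then $Y\cong X$.
\item If $X'$ is another such tree and $X'\not\cong X$, then $K_X$ and $K_{X'}$
are linearly independent modulo products.
\end{enumerate}
In particular, every fence is determined among all finite posets by its
partition enumerator.
\end{theorem}

The chromatic quasisymmetric function of a digraph is
$\sum_\kappa\theta^{\,\mathrm{asc}(\kappa)}\prod_vx_{\kappa(v)}$. Here $\kappa$
runs over the proper colorings, and $\mathrm{asc}(\kappa)$ counts the arcs
$a\to b$ with $\kappa(a)<\kappa(b)$.

\begin{coro}
Every branched fence, and in particular every oriented path, is determined
among all acyclic digraphs by its chromatic quasisymmetric function.
\end{coro}

\proof
For an acyclic digraph $G$, the degree in $\theta$ is the number of arcs. The
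leading coefficient is $K_Y$, where $Y$ is the poset generated by the arcs of
$G$. Suppose that $G$ has the same function as a branched fence $X$. Then
$Y\cong X$, so $G$ contains the Hasse diagram of $X$. The number of arcs shows
that it contains no other arc.
\proofend

For $S\subseteq\{1,\ldots,n-1\}$, the fundamental quasisymmetric function $L_S$
is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with
$i_1\leq\cdots\leq i_n$ and $i_j<i_{j+1}$ for $j\in S$. Put
$S^*=\{n-j\mid1\leq j<n,\ j\notin S\}$.

\begin{coro}
Let $S,S'\subseteq\{1,\ldots,n-1\}$. Then $L_S$ and $L_{S'}$ are linearly
dependent modulo products if and only if $S'=S$ or $S'=S^*$. Moreover
$L_{S^*}\equiv(-1)^{n-1}L_S$.
\end{coro}

\proof
Let $X_S$ be the fence on $\{1,\ldots,n\}$ with $j\to j+1$ for $j\in S$ and
$j+1\to j$ otherwise. For $j\notin S$ substitute
$[i_j\leq i_{j+1}]=1-[i_{j+1}<i_j]$ and expand. This gives
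$L_S\equiv(-1)^{n-1-|S|}K_{X_S}$. Since $X_{S'}\cong X_S$ exactly when $S'$ is
$S$ or $S^*$, part two of Theorem~\ref{thm:main} gives the result.
\proofend

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
The tree with one vertex has enumerator $M_{(1)}\not\equiv0$, and it is
separated from all other posets by its degree. So we may assume that $X$ and
$X'$ have at least two elements.

1. By Lemma~\ref{lem:recog}, $Y$ is a bundle tree. By
Proposition~\ref{prop:frame}, some isomorphism of the frames of $X$ and $Y$
preserves the sizes of the bundles. In particular $X$ and $Y$ have equally many
nonempty bundles. Each nonempty bundle of $X$ is a single chain, and the total
numbers of chains agree by Lemma~\ref{lem:recog}. So each nonempty bundle of
$Y$ is a single chain, and the isomorphism extends to $X\cong Y$.

2. A branched fence is determined by its frame and the sizes of its bundles.
So this follows from Proposition~\ref{prop:frame}.
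\proofend

\noindent{\bf Remarks:}

\noindent
1. The enumerator of weakly increasing maps is obtained from $K_X$ by the
algebra automorphism of $\QSym$ that replaces $S$ by its complement in $L_S$;
see~\cite{MW}. So Theorem~\ref{thm:main} also holds for that enumerator.

\noindent
2. The hypothesis on the vertices of degree at least three enters in
Proposition~\ref{prop:state}. At a branch vertex with both incoming and
outgoing arcs, poles of higher order appear. The residue then involves
derivatives of a product, and the factorization over the branches is lost. The
conjecture of~\cite{ADM} is not decided here for trees with such vertices.

\end{document}
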